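\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vb}{vb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title{Tight Vector Balancing for Every Zonotope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a universal factor, how well $n\le d$ vectors can be
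balanced in any given zonotope $Z\subset\R^d$. The least $\lambda$ such that all
$v_1,\dots,v_n\in Z$ have a signed sum in $\lambda Z$ satisfies
\[
  n/\Delta\le\lambda\le Cn/\Delta,
\]
where $\Delta$ is the smallest Banach--Mazur distance from an $n$-dimensional
central section of $Z$ to the cross-polytope. The upper bound comes from a
dimension-free estimate that holds for all linear images of the operator norm
ball and contains the $O(\sqrt{n\log(2d/n)})$ bound of Reis as a special case.
\end{abstract}

\section{Introduction}

Spencer~\cite{Spencer} proved that any $n\le d$ vectors in the cube $[-1,1]^d$
have a signed sum of $\ell_\infty$ norm $O(\sqrt{n\log(2d/n)})$. Answering a
question of Schechtman, and improving on~\cite{HRR}, Reis~\cite{Reis} extended
this to every \emph{zonotope}, that is, to every linear image of a cube. For a
compact set $Z$ and a symmetric convex body $K$ in $\R^d$, write
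\[
  \vb_n(Z,K):=\max_{v_1,\dots,v_n\in Z}\ \min_{x\in\{-1,1\}^n}
  \Big\|\sum_{i=1}^n x_iv_i\Big\|_K ,
\]
and omit $K$ when $K=Z$. Reis's theorem says that zonotopes satisfy
\begin{equation}\label{eq:reis}
  \vb_n(Z)\le C\sqrt{n\log(2d/n)}\qquad(1\le n\le d).
\end{equation}
This is a worst-case bound over all zonotopes of dimension $d$. For a particular
zonotope it can be too large by a factor of order $\sqrt{\log d}$.

We replace \eqref{eq:reis} by a bound that is tight for every $Z$ and every $n$.
It is expressed through the quantity
\[
  \delta_n(Z,K):=\max_{v_1,\dots,v_n\in Z}\ \min_{\|a\|_1=1}
  \Big\|\sum_{i=1}^n a_iv_i\Big\|_K ,
\]
which measures how far $n$ vectors of $Z$ can be from linear dependence. It is
nonincreasing in $n$ and vanishes for $n>d$. For $n\le d$, the number
$1/\delta_n(Z)$ is the least Banach--Mazur distance between an $n$-dimensional
central section of $Z$ and the cross-polytope $B_1^n$. Sign vectors have $\ell_1$
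norm $n$, so $\vb_n\ge n\delta_n$. Our main theorem says that in a zonotope there
is no other obstruction.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every full-dimensional zonotope
$Z\subset\R^d$ and every integer $n\in[1,d]$,
\[
  n\,\delta_n(Z)\le\vb_n(Z)\le C\,n\,\delta_n(Z).
\]
Given the generators of $Z$ and the vectors, signs meeting the upper bound can be
found in randomized polynomial time, without knowing $\delta_n(Z)$.
\end{theorem}

The upper bound rests on an estimate for a larger class of sets. Call $Z$ a
\emph{spectral zonotope} if it is a linear image of the set of symmetric
$m\times m$ matrices of operator norm at most one, for some $m$. Zonotopes arise
when the linear map reads only the diagonal.

\begin{theorem}\label{thm:general}
There is a universal constant $C$ such that, for every spectral zonotope $Z$,
every symmetric convex body $K\supseteq Z$, and all integers $1\le n\le N$,
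\[
  \vb_n(Z,K)\le C\sqrt n\left(\sqrt N\,\delta_N(Z,K)
  +\sqrt{\log\Big(\frac{2N}{n}\Big)}\right).
\]
\end{theorem}

Inequality \eqref{eq:reis} is the case $N=d+1$, where $\delta_N=0$. More
generally, the dimension in \eqref{eq:reis} may be replaced by any $N\ge n$ with
$\delta_N(Z)=O(N^{-1/2})$. The case $N=n$ gives
$\vb_n(Z)=\Theta(n\delta_n(Z)+\sqrt n)$ for full-dimensional spectral zonotopes
and $n\le d$, because $\vb_n=\Omega(\sqrt n)$ for every symmetric convex body by
the proportional Dvoretzky--Rogers theorem~\cite{BS}. Since
$N\delta_N\le\vb_N$, we also obtain a relative form of Spencer's theorem:
\[
  \frac{\vb_n(Z)}{\sqrt n}\le
  C\,\frac{\vb_N(Z)}{\sqrt N}+C\sqrt{\log(2N/n)}\qquad(n\le N).
\]

All these inequalities pass to zonoids by approximation. For example, let $Z$ be
a product of $b$ Euclidean balls. Gaussian coefficients and the Gaussian
correlation inequality~\cite{Royen} give $\delta_b(Z)=O(b^{-1/2})$. Thus
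$\vb_n(Z)=O(\sqrt{n\log(2b/n)})$ for $n\le b$, whatever the dimensions of the
balls.

The usual way to compare $\vb_n$ with a lower bound is to iterate partial
coloring. Dadush, Nikolov, Talwar and Tomczak-Jaegermann~\cite{DNTT} showed in
this way that Banaszczyk's volume lower bound~\cite{Ban} is always tight up to a
factor $O(\log n)$. For zonotopes, \eqref{eq:reis} allows one to stop after
$O(\log\log d)$ rounds, which still leaves an unbounded gap. Up to a constant,
the volume lower bound is at least
\[
  \beta_n(Z,K):=\max_{1\le k\le n}k\,\delta_k(Z,K),
\]
so Theorem~\ref{thm:main} closes this gap. Our last result gives the exact loss
for two bodies, and shows that the hypothesis on $Z$ cannot be dropped.

\begin{theorem}\label{thm:two}
For every spectral zonotope $Z\ne\{0\}$ and symmetric convex body $K\supseteq Z$,
with $\beta_n=\beta_n(Z,K)$,
\[
  \beta_n\le\vb_n(Z,K)\le C\beta_n\log\Big(2+\frac{\sqrt n}{\beta_n}\Big).
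\]
The upper bound is attained up to a constant for every order of magnitude of
$\beta_n$ between $1$ and $\sqrt n$. On the other hand, for arbitrarily large $d$
there are symmetric convex bodies $K\subset\R^d$ with
$\vb_d(K)\ge C^{-1}\beta_d(K)\log d$.
\end{theorem}

\subsection{Proof overview}

The cost of a partial coloring is governed by a uniform entropy function $H(t)$,
defined in Section~\ref{sec:prelim}. In Section~\ref{sec:dependence} we bound $H$
in terms of $\beta_n$. This alone shows that each round costs $O(\beta_n)$, and
the difficulty is to prove that the costs decay. Section~\ref{sec:scales} does so
by showing that $t^2H(t)$ cannot grow much with $t$. For a zonotope, the idea is
that after revealing a little information about a random point of a large
packing, one can recover the point from a sparse set of coordinates. Independent
copies of this set are almost disjoint, so $L$ copies combine into a packing with
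about $L$ times the entropy, at a scale about $\sqrt L$ times smaller. In
Section~\ref{sec:cross} we prove that zonotopes have
$\delta_n=\Omega(n^{-1/2})$. Section~\ref{sec:balancing} assembles the three
theorems.

We write $a\lesssim b$ if $a\le Cb$ for a universal $C$, and $a\asymp b$ if also
$b\lesssim a$. The letters $C,c$ denote positive universal constants that may
change between occurrences. The Euclidean norm is $|\cdot|$, the trace norm is
$\|\cdot\|_*$, $\log$ has base two, and $\ln$ is the natural logarithm.

\subsection{Other related work}

Reis and Rothvoss~\cite{RRsparse} have since shown that a zonotope in $\R^d$ can
be approximated within a factor $1+\eps$ using $O(d/\eps^2)$ segments. This
reduces \eqref{eq:reis} to Spencer's theorem, but the resulting bound again sees
$Z$ only through its dimension. Reis and Song~\cite{ReisSong} improved the
constant for the cube. We do not optimize constants, and for $n\asymp d$ our
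bound has the same order as \eqref{eq:reis}, which is then tight for every $Z$.

Guo, Fang and Lu~\cite{GFL} proved the Koml\'os conjecture. Akbas and
Sra~\cite{AS} proved the Matrix Spencer conjecture, and Ercan~\cite{Ercan} proved
the related volume ratio conjecture from~\cite{Reis}. We use none of these
results. Theorem~\ref{thm:general} does not reprove Matrix Spencer, as that would
require a separate estimate of $\delta_N$.

Theorem~\ref{thm:main} can be read as a relative of Elton's theorem~\cite{Elton},
which extracts a copy of $\ell_1^k$ from vectors whose random signed sum is
large. Section~\ref{sec:dependence} builds on the work of Mendelson and
Vershynin~\cite{MV} on that problem, and its conclusion is close to the
comparison of uniform entropy and combinatorial dimension by Rudelson and
Vershynin~\cite{RV}. The passage to almost disjoint supports in
Section~\ref{sec:scales} is in the spirit of Kadec and Pe\l czy\'nski~\cite{KP}.

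\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral zonotopes and uniform entropy}

Let $\Sym^m$ be the space of real symmetric $m\times m$ matrices, with
$\ip xu=\tr(xu)$. Fix a linear map $T:\Sym^m\to\R^d$, the spectral zonotope
$Z=\{Tu:\|u\|_\op\le1\}$, and a symmetric convex body $K\supseteq Z$. We suppress
$(Z,K)$ from the notation. The set $F:=T^*K^\circ\subset\Sym^m$ is compact,
convex and symmetric, and
\begin{equation}\label{eq:dual}
  \|Tu\|_K=\max_{x\in F}\ip xu\le\|u\|_\op\qquad(u\in\Sym^m).
\end{equation}

A \emph{tuple} is a finite sequence $A=(A_1,\dots,A_q)$ in $\Sym^m$. Put
\[
  A(x):=\big(\ip x{A_i}\big)_{i\le q}\in\R^q,\qquad
  \sigma(A):=\Big\|\sum_iA_i^2\Big\|_\op^{1/2}.
\]
Thus $\sigma(A)$ is the operator norm of the block column with blocks $A_i$, and
$|A(x)|\le\sigma(A)\|x\|_*$. For an ordinary zonotope one may think of all
matrices as diagonal.

\begin{definition}
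For $t>0$, let $e^{H(t)}$ be the largest size of a set $\cX\subseteq F$ for which
some tuple $A$ with $\sigma(A)\le1$ satisfies $|A(x-x')|>t$ for all distinct
$x,x'\in\cX$. For $k\ge1$, let $\eps_k:=\inf\{t>0:H(t)\le k\}$.
\end{definition}

By \eqref{eq:dual}, $F$ lies in the unit ball of the trace norm. Hence $H$ is
finite and nonincreasing, and $H(t)=0$ for $t\ge2$.

\begin{lemma}\label{lem:net}
Let $A$ be a bounded random tuple with $\E\sum_iA_i^2\preceq b^2I$, where $b>0$.
For $t>0$, every finite $\cX\subseteq F$ has a subset $\mathcal Y$ of size at
most $e^{H(t)}$ such that each $x\in\cX$ satisfies $\E|A(x-y)|^2\le b^2t^2$ for
some $y\in\mathcal Y$.
\end{lemma}

\begin{proof}
By diagonalizing a positive semidefinite form on $\Sym^m$, write
$\E\sum_iA_i\otimes A_i=\sum_i\bar A_i\otimes\bar A_i$ for a deterministic tuple
$\bar A$. Then $|\bar A(x)|^2=\E|A(x)|^2$. Applying the linear map
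$u\otimes u'\mapsto uu'$ shows that $\sigma(\bar A)\le b$. Take a maximal subset
of $\cX$ whose images under $\bar A$ are more than $bt$ apart.
\end{proof}

We always choose $\mathcal Y$ greedily, in a fixed order on $\cX$. It then
depends measurably on any parameters.

\subsection{Khintchine lifts and shattering}

The first tool is the dual form of the noncommutative Khintchine inequality of
Lust-Piquard and Pisier~\cite{LPP}. Haagerup and Musat~\cite{HM} obtain the
constant $\sqrt3$ for complex matrices, and one may take real symmetric parts.

\begin{theorem}\label{thm:lift}
Let $\sigma(A)\le1$, and let $\omega$ be uniform on $\{-1,1\}^q$. There is
$u:\{-1,1\}^q\to\Sym^m$ with $\|u(\omega)\|_\op\le1$ and
$2\,\E[\omega_iu(\omega)]=A_i$ for all $i$.
\end{theorem}

A class of functions \emph{$\gamma$-shatters} the points
$\omega^1,\dots,\omega^k$ if there are levels $\ell_1,\dots,\ell_k$ such that,
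for each $s\in\{-1,1\}^k$, some $f$ in the class has
$s_j(f(\omega^j)-\ell_j)\ge\gamma$ for all $j$.

\begin{theorem}[{\cite[Theorem~1]{MV}}]\label{thm:mv}
Let $0<\gamma<1$, and let $\mathcal F$ be a class of $[-1,1]$-valued functions on
a probability space that is $\gamma$-separated in $L_2$. Then
$|\mathcal F|\le(2/\gamma)^{Ck}$, where $k$ is the largest size of a set that is
$c\gamma$-shattered by $\mathcal F$.
\end{theorem}

We write $\Ent$ for Shannon entropy, with natural logarithms. Fano's inequality
says that if $X\in\cX$ can be guessed from $Y$ with error probability $p$, then
$\Ent(X\mid Y)\le\ln2+p\ln|\cX|$.

\subsection{Partial coloring from volume}

We pass from volume to colorings as in~\cite{Reis}. The next statement combines
Theorems~6 and~7 of Reis and Rothvoss~\cite{RR}; see~\cite[Section~2.4]{Reis}.

\begin{theorem}\label{thm:pc}
Let $P\subset\R^n$ be a symmetric convex body with $\vol_{|S|}(P\cap\R^S)\ge1$
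for all nonempty $S\subseteq[n]$, and let $y\in[-1,1]^n$. Some $y'\in[-1,1]^n$
has at least $n/2$ coordinates in $\{-1,1\}$ and satisfies $y'-y\in CP$. Given a
separation oracle for $P$, such a point can be found in randomized polynomial
time.
\end{theorem}

We also need the Bourgain--Milman inequality~\cite{BM}: a symmetric convex body
$P\subset\R^k$ satisfies $(\vol_k(P)\vol_k(P^\circ))^{1/k}\gtrsim1/k$.

\section{An entropy bound from approximate dependence}\label{sec:dependence}

For $\gamma>0$, let $\kappa(\gamma)$ be the largest $k$ with $\delta_k\ge\gamma$,
or $0$ if there is none.

\begin{lemma}\label{lem:shatter}
For every $t>0$, one has $H(t)\le H(2t)+C\kappa(ct)$.
\end{lemma}

\begin{proof}
Let $\cX$ and $A$ attain $H(t)$, and take $u$ from Theorem~\ref{thm:lift}. Below,
$L_p$ norms refer to $\omega$. For $x\in\Sym^m$ and $a=A(x)$, H\"older's
inequality and $\E\ip a\omega^4\le3|a|^4$ give
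\[
  |a|^2=2\,\E\big[\ip x{u(\omega)}\ip a\omega\big]
  \le3\,\|\ip xu\|_{4/3}\,|a|.
\]
So the functions $\ip xu$, $x\in\cX$, are more than $t/3$ apart in $L_{4/3}$.

Apply Lemma~\ref{lem:net} to the random tuple consisting of the single matrix
$u(\omega)$. By pigeonhole, there are $x_0\in\cX$ and $\cX'\subseteq\cX$ with
$\ln|\cX'|\ge H(t)-H(2t)$ such that $f_x:=\ip{x-x_0}u$ has $\|f_x\|_2\le2t$ for
all $x\in\cX'$. Let $\bar f_x$ be $f_x$ clipped to $[-Mt,Mt]$, where $M=36^2$.
Then
\[
  \|f_x-\bar f_x\|_{4/3}\le\big((Mt)^{-2/3}\,4t^2\big)^{3/4}\le t/12.
\]
Hence the $\bar f_x$ are more than $t/6$ apart in $L_{4/3}$, and therefore in
$L_2$. By Theorem~\ref{thm:mv}, applied to the functions $\bar f_x/(Mt)$, the
$\bar f_x$ $ct$-shatter some $\omega^1,\dots,\omega^k$ with
$k\gtrsim\ln|\cX'|$.

Given $s\in\{-1,1\}^k$, choose $x,x'\in\cX'$ that realize $s$ and $-s$. Then
$s_j(\bar f_x-\bar f_{x'})(\omega^j)\ge2ct$ for all $j$. Clipping is
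nondecreasing and $1$-Lipschitz, so the same holds for $f_x-f_{x'}$. Thus
$y=(x-x')/2\in F$ has $s_j\ip y{u(\omega^j)}\ge ct$ for all $j$. By
\eqref{eq:dual}, the vectors $v_j=Tu(\omega^j)\in Z$ satisfy
$\|\sum_ja_jv_j\|_K\ge ct\|a\|_1$ for all $a\in\R^k$. So $k\le\kappa(ct)$.
\end{proof}

\begin{proposition}\label{prop:beta}
For every $N\ge1$, one has $N\eps_N\lesssim\beta_N$.
\end{proposition}

\begin{proof}
If $\gamma>\beta_N/N$, then $\delta_N<\gamma$. Hence $\kappa(\gamma)<N$, and so
$\gamma\kappa(\gamma)\le\beta_N$. For $ct>\beta_N/N$, iterating
Lemma~\ref{lem:shatter} therefore gives
\[
  H(t)\le C\sum_{j\ge0}\kappa(c2^jt)\le\frac{2C\beta_N}{ct}.
\]
This is at most $N$ once $t$ exceeds a large constant multiple of $\beta_N/N$.
\end{proof}

\section{A comparison of entropy across scales}\label{sec:scales}

In this section $g$ is a standard Gaussian vector in $\R^q$, and
$\cL=\Delta-\ip g\nabla$ is the generator of the Ornstein--Uhlenbeck semigroup
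$(P_\tau)_{\tau\ge0}$. We first approximate a Gaussian matrix by a bounded smooth
one.

\begin{lemma}\label{lem:truncate}
There is a universal $C_0\ge1$ with the following property. Let $\sigma(A)\le1$,
$p\in(0,1]$, and $s=\sqrt{8\ln(12/p)}$. There is a smooth $\chi:\R^q\to\Sym^m$,
with bounded derivatives, such that
\[
  \|\chi(g)\|_\op\le4s,\qquad\|\cL\chi(g)\|_\op\le8s\qquad\text{for all }g,
\]
and such that the tuple $A^g:=(A_i-\partial_i\chi(g))_{i\le q}$ satisfies
\begin{equation}\label{eq:sparse}
  \sigma(A^g)\le C_0\ \text{ for all }g,\qquad
  \E\sum_i(A^g_i)^2\preceq pI.
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=\sum_ig_iA_i$. By Wick's formula, $\E\xi^{2r}$ is a sum of $(2r-1)!!$
terms, one for each pairing. Each term is a composition of copies of the
contraction $v\mapsto\sum_iA_iv\otimes e_i$ and of its adjoint, tensored with
identities, and of permutations of tensor factors. So
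$\|\E\xi^{2r}\|_\op\le(2r-1)!!$, and $\E e^{\xi^2/4}\preceq\sqrt2\,I$.

Fix a smooth odd function $\phi$ with $0\le\phi'\le1$, such that $\phi'=1$ on
$[-1,1]$ and $\phi'=0$ outside $[-2,2]$. Define $f=s\phi(\xi/s)$ by functional
calculus, so that $\|f\|_\op\le2s$. For real $r$,
\[
  \big(r-s\phi(r/s)\big)^2\le r^2\mathbf 1_{|r|>s}\le8e^{-s^2/8}e^{r^2/4}.
\]
Hence $h:=\xi-f$ satisfies $\E h^2\preceq12e^{-s^2/8}I=pI$. Write
$\phi'(r)=\int w(\nu)e^{\mathrm i\nu r}d\nu$, where $w$ is a Schwartz function.
Duhamel's formula gives
\[
  \partial_if=\int w(\nu)\int_0^1
  e^{\mathrm i\nu\alpha\xi/s}A_i\,e^{\mathrm i\nu(1-\alpha)\xi/s}
  \,d\alpha\,d\nu .
\]
The exponentials are unitary and do not depend on $i$, so
$\sigma(\nabla f)\le\|w\|_1$. Differentiating further shows that all derivatives
of $f$ are bounded.

Let $\chi=2(1-\cL)^{-1}f=2\int_0^\infty e^{-\tau}P_\tau f\,d\tau$. Then
$\|\chi\|_\op\le4s$, and $\cL\chi=\chi-2f$ has norm at most $8s$. Since
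$\nabla P_\tau=e^{-\tau}P_\tau\nabla$, we have $\sigma(\nabla\chi)\le\|w\|_1$, so
we may take $C_0=1+\|w\|_1$. Finally, $\cL\xi=-\xi$ gives
$\xi-\chi=2(1-\cL)^{-1}h$. If $h_\alpha\in\Sym^m$ are the coefficients of $h$ in
the orthonormal Hermite basis, then
\[
  \E\sum_i\big(\partial_i(\xi-\chi)\big)^2
  =\sum_\alpha\frac{4|\alpha|}{(1+|\alpha|)^2}\,h_\alpha^2
  \preceq\sum_\alpha h_\alpha^2=\E h^2\preceq pI,
\]
where $|\alpha|$ denotes the degree.
\end{proof}

Although $A^g$ is small on average, a suitable coupling of $g$ with a point of
$F$ makes it reproduce $A$, up to a shift that depends only on $g$. The
computation is Gaussian integration by parts against Gibbs weights, as in
Chatterjee's proof of the Sudakov--Fernique inequality~\cite{Chatterjee}.

\begin{lemma}\label{lem:couple}
In the setting of Lemma~\ref{lem:truncate}, let $\cX\subseteq F$ be finite and
nonempty, and let $\eta>0$. There are a function $z:\R^q\to\R^q$ and a random
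point $X\in\cX$, coupled with $g$, such that
\[
  \E|A(X)-A^g(X)-z(g)|^2\le\eta^2,\qquad
  \Ent(X\mid g)\ge\ln|\cX|-\frac{512\ln(12/p)}{\eta^2}.
\]
\end{lemma}

\begin{proof}
Let $G_x(g)=\ip x{\chi(g)}$. By \eqref{eq:dual}, $|G_x|\le4s$ and
$|\cL G_x|\le8s$. Also $\nabla G_x=A(x)-A^g(x)$. With $\lambda=8s/\eta^2$, set
\[
  \Pr[X=x\mid g]=\pi_x(g):=
  \frac{e^{\lambda G_x(g)}}{\sum_{y\in\cX}e^{\lambda G_y(g)}},
  \qquad z:=\sum_{x\in\cX}\pi_x\nabla G_x .
\]
We have $\pi_x\le e^{8\lambda s}/|\cX|$ and $8\lambda s=512\ln(12/p)/\eta^2$,
which gives the entropy bound. Since $\nabla\pi_x=\lambda\pi_x(\nabla G_x-z)$,
integration by parts yields
\[
  \lambda\,\E\sum_x\pi_x|\nabla G_x-z|^2
  =\E\sum_x\ip{\nabla\pi_x}{\nabla G_x}
  =-\E\sum_x\pi_x\,\cL G_x\le8s.\qedhere
\]
\end{proof}

Next we merge $L$ independent copies of $A^g$ into one tuple without increasing
the bound on $\sigma$. This is the matrix version of making sets disjoint by
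deleting from each one the earlier sets.

\begin{lemma}\label{lem:merge}
Let $g_1,\dots,g_L$ be independent copies of $g$, and put $A^l=A^{g_l}$. There
are tuples $\tilde A^1,\dots,\tilde A^L$ of length $q$, depending on
$g_1,\dots,g_L$, whose concatenation $\tilde A$ has $\sigma(\tilde A)\le C_0$ and
for which the following holds. Set $D^{lj}=\tilde A^l$ for $l\ne j$, and
$D^{jj}=\tilde A^j-A^j$. Then, for every $j$,
\[
  \E\Big[\sum_{l=1}^L\sum_{i=1}^q(D^{lj}_i)^2\ \Big|\ g_j\Big]
  \preceq9C_0^2Lp\,I.
\]
\end{lemma}

\begin{proof}
Let $W_l=C_0^{-2}\sum_i(A_i^l)^2$. By \eqref{eq:sparse}, $0\preceq W_l\preceq I$
and $\E W_l\preceq pI$. Define contractions by $R_1=I$ and
$R_{l+1}=(I-W_l)^{1/2}R_l$, and put $\tilde A^l_i=R_l^\top A_i^lR_l$. Then
\[
  \sum_i(\tilde A_i^l)^2\preceq C_0^2R_l^\top W_lR_l
  =C_0^2\big(R_l^\top R_l-R_{l+1}^\top R_{l+1}\big).
\]
Summing over $l$ gives $\sigma(\tilde A)\le C_0$. If $l\ne j$, then $W_l$ is
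independent of $(R_l,g_j)$. So each such $l$ contributes at most $C_0^2pI$ to the
conditional expectation.

For $l=j$, write $R=R_j$, which is independent of $g_j$. We have $\E R=M^{j-1}$,
where $M=\E(I-W_1)^{1/2}$ satisfies $(1-p)I\preceq M\preceq I$. Both
$(R-I)^\top(R-I)$ and $(R-I)(R-I)^\top$ are at most $2I-R-R^\top$, so both have
expectation at most $2LpI$. Now $D_i^{jj}=R^\top A_i^j(R-I)+(R-I)^\top A_i^j$,
whence
\[
  \sum_i(D_i^{jj})^2\preceq2C_0^2(R-I)^\top(R-I)
  +2\sum_iA_i^j(R-I)(R-I)^\top A_i^j .
\]
Given $g_j$, the right side has expectation at most $8C_0^2LpI$.
\end{proof}

\begin{proposition}\label{prop:amplify}
For every $t>0$ and every integer $L\ge1$,
\[
  \frac{15}{16}H(t)\le H(2t)+\frac1L\,H\Big(\frac t{24C_0\sqrt L}\Big)
  +\frac{C\log(2L)}{t^2}.
\]
\end{proposition}

\begin{proof}
We may assume $t<2$. Let $\cX$ and $A$ attain $H(t)$, and put
\[
  \eta=\frac t{24},\qquad p=(144C_0L)^{-2},\qquad\tau=\frac\eta{C_0\sqrt L}.
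\]
Take independent copies $(g_l,X_l)$, $l\le L$, of the pair from
Lemma~\ref{lem:couple}. Write $\mathbf g=(g_1,\dots,g_L)$, and form the tuples of
Lemma~\ref{lem:merge}. We will recover most of the $X_l$ from $\mathbf g$ and
$L+1$ net points.

The average $\bar X=\frac1L\sum_lX_l$ ranges over a fixed finite subset of $F$,
by convexity. Given $\mathbf g$, apply Lemma~\ref{lem:net} to this subset and the
tuple $\tilde A$, at scale $\tau$. We obtain a point $\bar Y$ that takes at most
$e^{H(\tau)}$ values given $\mathbf g$ and satisfies
\begin{equation}\label{eq:err1}
  \sum_l\big|L\tilde A^l(\bar X-\bar Y)\big|^2\le L^2C_0^2\tau^2=L\eta^2 .
\end{equation}

Next fix $j$. Given $g_j$, apply Lemma~\ref{lem:net} at scale $2t$ to $\cX$ and
the concatenation of $D^{1j},\dots,D^{Lj}$. This tuple is random through
$(g_l)_{l\ne j}$, which is independent of $(g_j,X_j)$. We obtain a function $Y_j$
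of $(g_j,X_j)$ that takes at most $e^{H(2t)}$ values given $g_j$ and satisfies
\begin{equation}\label{eq:err2}
  \E\sum_l\big|D^{lj}(X_j-Y_j)\big|^2\le9C_0^2Lp\cdot4t^2=\frac{\eta^2}L .
\end{equation}

Estimate $A(X_l)$ by
\[
  b_l:=z(g_l)+L\tilde A^l(\bar Y)-\sum_jD^{lj}(Y_j).
\]
Since $L\tilde A^l(\bar X)=A^l(X_l)+\sum_jD^{lj}(X_j)$, the error is
\[
  A(X_l)-b_l=\big[A(X_l)-A^l(X_l)-z(g_l)\big]
  +L\tilde A^l(\bar X-\bar Y)-\sum_jD^{lj}(X_j-Y_j).
\]
Measure sequences $(e_l)_{l\le L}$ of random vectors in the norm
$(\E\sum_l|e_l|^2)^{1/2}$. Each of the three terms has norm at most
$\eta\sqrt L$: the first by Lemma~\ref{lem:couple}, the second by
\eqref{eq:err1}, and the third by \eqref{eq:err2} and the triangle inequality. By
Markov's inequality,
\[
  \sum_l\Pr\big[|A(X_l)-b_l|>t/2\big]\le\frac{36L\eta^2}{t^2}=\frac L{16}.
\]
At most one $x\in\cX$ has $|A(x)-b_l|\le t/2$. So Fano's inequality gives
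\[
  \Ent(X_1,\dots,X_L\mid\mathbf g,\bar Y,Y_1,\dots,Y_L)
  \le L\ln2+\frac L{16}H(t).
\]
Adding the conditional entropy of the net points, we get
\[
  \Ent(X_1,\dots,X_L\mid\mathbf g)\le H(\tau)+LH(2t)+L\ln2+\frac L{16}H(t).
\]
By independence and Lemma~\ref{lem:couple}, the left side is at least
$LH(t)-CL\log(2L)/t^2$. Divide by $L$, and use $t<2$ to absorb $\ln2$.
\end{proof}

\begin{theorem}\label{thm:scales}
For all $0<\tau\le t$,
\begin{equation}\label{eq:scales}
  t^2H(t)\lesssim\tau^2H(\tau)+\log(2t/\tau).
\end{equation}
Consequently, for all integers $1\le k\le N$,
\[
  \sqrt k\,\eps_k\lesssim\sqrt N\,\eps_N+\sqrt{\log(2N/k)} .
\]
\end{theorem}

\begin{proof}
Write $\Psi(t)=t^2H(t)$ and $C_1=24C_0$. If $t\ge C_1\tau$, take
$L=\lfloor(t/(C_1\tau))^2\rfloor$ in Proposition~\ref{prop:amplify}. Then
$t/(C_1\sqrt L)\ge\tau$ and $t^2/L\le2C_1^2\tau^2$, so
\[
  \Psi(t)\le\tfrac4{15}\Psi(2t)+C\big(\Psi(\tau)+\log(2t/\tau)\big).
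\]
This also holds for $\tau\le t<C_1\tau$, where $\Psi(t)\le C_1^2\Psi(\tau)$.
Since $\Psi$ vanishes on $[2,\infty)$, iteration gives
$\Psi(t)\le C\sum_{j\ge0}(4/15)^j(\Psi(\tau)+\log(2t/\tau)+j)$. This proves
\eqref{eq:scales}.

For the second claim, let $\tau=\eps_N+N^{-1/2}$, so that $H(\tau)\le N$. Put
$\Lambda=N\tau^2+\log(2N/k)$ and $t=M\sqrt{\Lambda/k}$, where $M\ge1$. Since
$N\tau^2\ge1$, we have $1\le t/\tau\le2MN/k$. By \eqref{eq:scales},
\[
  t^2H(t)\le C\log(4M)\,\Lambda\le M^2\Lambda=kt^2
\]
if $M$ is a large enough universal constant. Hence $\eps_k\le t$.
\end{proof}

\section{Sections close to the cross-polytope}\label{sec:cross}

To deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:general}, we need
$n\delta_n(Z)\gtrsim\sqrt n$ all the way up to $n=d$. A random orthonormal basis
loses a logarithmic factor, which we remove by truncation. The truncation error
is controlled by the following lemma, proved in Appendix~\ref{app}.

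\begin{lemma}\label{lem:matrix}
For every $\eps>0$ there is $p>0$ such that the following holds for all $n$. Let
$g_1,\dots,g_n$ be independent standard Gaussian vectors in $\R^n$. Let
$h:\R^n\to\R^n$ be odd and $1$-Lipschitz, with $\E\ip{h(g_1)}v^2\le p|v|^2$ for
all $v$. Then the matrix $\Xi$ with columns $h(g_j)$ has
$\E\|\Xi\|_\op\le\eps\sqrt n$.
\end{lemma}

\begin{theorem}\label{thm:cross}
Every full-dimensional zonotope $Z\subset\R^d$ satisfies
$\delta_n(Z)\gtrsim n^{-1/2}$ for all $n\le d$.
\end{theorem}

\begin{proof}
Project $Z$ onto $\R^n$. Vectors of the projected zonotope lift to $Z$, and the
projection does not increase the norm. So we may assume $d=n$. After a linear
change of variables, $Z$ is in Lewis position (\cite{Lewis};
see~\cite[Section~2.1]{Reis}):
\[
  Z=\sum_ic_i[-u_i,u_i],\qquad c_i>0,\quad|u_i|=1,\quad
  \sum_ic_iu_iu_i^\top=I_n .
\]
By Cauchy--Schwarz, $\sum_ic_i|\ip y{u_i}|\le\sqrt n\,|y|$ for all $y$. Thus $Z$
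lies in the Euclidean ball of radius $\sqrt n$.

For $s>0$, let $\psi(r)=\operatorname{sign}(r)\max\{|r|-s,0\}$ and
$h(g)=\sum_ic_i\psi(\ip g{u_i})u_i$. Then $h$ is odd and $g-h(g)\in sZ$. The
Jacobian $J=\sum_ic_i\mathbf 1_{|\ip g{u_i}|>s}u_iu_i^\top$ satisfies
$0\preceq J\preceq I$, so $h$ is $1$-Lipschitz. For standard Gaussian $g$ we have
$\E J=pI$, where $p=\Pr[|N(0,1)|>s]$. The Gaussian Poincar\'e inequality gives
$\E\ip{h(g)}v^2\le\E|Jv|^2\le p|v|^2$.

Let $G$ have independent Gaussian columns $g_j$, and let $\Xi$ have columns
$h(g_j)$. Following Marcus and Pisier~\cite{MP}, write $G=O(G^\top G)^{1/2}$ with
$O$ orthogonal. The two factors are independent, and rotation invariance gives
$\E[G\mid O]=\gamma O$ with $\gamma=\E\|G\|_*/n$. From
$\|G\|_F^2\le\|G\|_*\|G\|_\op$ and Cauchy--Schwarz,
\[
  \gamma\ge\frac{(\E\|G\|_F)^2}{n\,\E\|G\|_\op}\gtrsim\sqrt n .
\]
By Lemma~\ref{lem:matrix}, there is a universal $s$ for which
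$\E\|\Xi\|_\op\le\gamma/2$. By Jensen's inequality, for some value of $O$ the
matrix $V=\E[G-\Xi\mid O]$ has all its columns in $sZ$ and satisfies
$\|V-\gamma O\|_\op\le\gamma/2$. For every $a\in\R^n$,
\[
  \|Va\|_Z\ge\frac{|Va|}{\sqrt n}\ge\frac{\gamma|a|}{2\sqrt n}
  \gtrsim\frac{\|a\|_1}{\sqrt n}.
\]
The columns of $V/s$ are the required vectors.
\end{proof}

\section{Balancing vectors in a given zonotope}\label{sec:balancing}

We return to a spectral zonotope $Z\subseteq K$. Put
$\rho_n:=\max_{1\le k\le n}k\eps_k$ and $\rho_0:=0$.

\begin{lemma}\label{lem:round}
Let $v_1,\dots,v_n\in Z$, $y\in[-1,1]^n$, and $r>\rho_n$. There is
$y'\in[-1,1]^n$ with at least $n/2$ coordinates in $\{-1,1\}$ and
$\|\sum_i(y'_i-y_i)v_i\|_K\lesssim r$.
\end{lemma}

\begin{proof}
Write $v_i=Tu_i$ with $\|u_i\|_\op\le1$, and let
\[
  P=\Big\{a\in[-n,n]^n:\Big\|\sum_ia_iv_i\Big\|_K\le r\Big\}.
\]
Fix $S\subseteq[n]$ of size $k\ge1$. The tuple $A=(u_i/\sqrt k)_{i\in S}$ has
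$\sigma(A)\le1$. By \eqref{eq:dual}, the polar of $P\cap\R^S$ in $\R^S$ is the
convex hull of $\frac{\sqrt k}rA(F)$ and $\frac1nB_1^k$. Since $H(r/k)\le k$, the
first set is covered by at most $e^k$ Euclidean balls of radius $k^{-1/2}$. The
convex hull lies in the Minkowski sum of the two sets, so it is covered by at
most $e^k$ balls of radius $2k^{-1/2}$. Its volume is therefore at most
$(C/k)^k$. The Bourgain--Milman inequality gives
$\vol_k(P\cap\R^S)^{1/k}\gtrsim1$. Apply Theorem~\ref{thm:pc} to a constant
multiple of $P$.
\end{proof}

Start from $y=0$ and apply the lemma repeatedly to the coordinates that are not
yet signs. Their number is at least halved in each round, so
\begin{equation}\label{eq:sum}
  \vb_n\lesssim\sum_{j\ge0}\rho_{\lfloor n/2^j\rfloor}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The function $k\log(2N/k)$ is increasing on $[1,N]$ up to a constant factor. So
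Theorem~\ref{thm:scales} and Proposition~\ref{prop:beta} give
\[
  \rho_k\lesssim\beta_N\sqrt{k/N}+\sqrt{k\log(2N/k)}\qquad(1\le k\le N).
\]
Inserting this in \eqref{eq:sum} and summing the geometrically decaying series,
we find that for all $n\le N$,
\begin{equation}\label{eq:withbeta}
  \vb_n\lesssim\sum_{j\ge0}\rho_{\lfloor n/2^j\rfloor}
  \lesssim\beta_N\sqrt{n/N}+\sqrt{n\log(2N/n)} .
\end{equation}

It remains to replace $\beta_N$ by $N\delta_N$. Padding with zero vectors shows
that $\beta_N\le\vb_N$. For an integer $R\ge1$, monotonicity of $\delta_k$ gives
$\beta_{RN}\le\beta_N+RN\delta_N$. Apply \eqref{eq:withbeta} to the pair
$(N,RN)$:
\[
  \beta_N\le\vb_N\le\frac C{\sqrt R}\big(\beta_N+RN\delta_N\big)
  +C\sqrt{N\log(2R)} .
\]
With $R=\lceil4C^2\rceil$ this yields $\beta_N\lesssim N\delta_N+\sqrt N$.
Substituting into \eqref{eq:withbeta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
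The lower bound was noted in the introduction. Theorem~\ref{thm:general} with
$N=n$ and $K=Z$, followed by Theorem~\ref{thm:cross}, gives
$\vb_n(Z)\lesssim n\delta_n(Z)+\sqrt n\lesssim n\delta_n(Z)$.

For the algorithm, linear programming evaluates $\|\cdot\|_Z$ and gives a
separation oracle for the body $P$ of Lemma~\ref{lem:round}. Note that
$\rho_k\le2k$. In each round, run the algorithm of Theorem~\ref{thm:pc} for every
power of two $r\in[1,4n]$. Stop each run at its time bound, repeat to reduce the
failure probability, and keep the valid partial coloring whose increment has the
least norm. A round with $k$ active coordinates then costs $O(\rho_k+1)$. The
total exceeds the bound above by $O(\log(2n))$, which is absorbed by $\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have already seen that $\beta_n\le\vb_n$. In \eqref{eq:sum}, there are
$O(\log(2+\sqrt n/\beta_n))$ terms whose index exceeds $\beta_n^2$, and each is
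$O(\beta_n)$ by Proposition~\ref{prop:beta}. Let $k$ be the largest remaining
index. If $k\ge1$, then by \eqref{eq:withbeta} the remaining terms sum to
$O(\beta_k+\sqrt k)=O(\beta_n)$. This proves the upper bound.

Both examples use the following observation. Let $a$ be a standard Gaussian
vector in a subspace of $\R^k$ of dimension at least $k/2$. Its coordinates have
variances at most one, with sum at least $k/2$, so $\E\|a\|_1\gtrsim k$. Hence
\begin{equation}\label{eq:kernel}
  k\min_{\|a'\|_1=1}\Big\|\sum_ia'_iv_i\Big\|_K
  \lesssim\E\Big\|\sum_ia_iv_i\Big\|_K .
\end{equation}
Also $\E|\sum_ia_iw_i|^2\le\sum_i|w_i|^2$ for any Euclidean vectors $w_i$.

\emph{Sharpness.} Fix integers $1\le r\le r'$. Split $\R^n$ into blocks of
dimension $4^j$, $r\le j\le r'$, so that $n\asymp4^{r'}$. Let $Z=[-1,1]^n$ and
$\|x\|_K=2^{r-1}\sum_j4^{-j}|x^{(j)}|$, where $x^{(j)}$ is the $j$th block. Then
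$Z\subseteq K$. The columns of one Hadamard matrix in each block show that
$\vb_n\ge2^{r-1}(r'-r+1)$, and those of a single block show that
$\beta_n\ge2^{r-1}$. Given $v_1,\dots,v_k\in Z$, require the blocks of
$\sum_ia_iv_i$ with $4^j\le k/4$ to vanish. This imposes at most $k/2$ linear
conditions on $a$. The right side of \eqref{eq:kernel} is then at most
$2^{r-1}\sum_{4^j>k/4}2^{-j}\sqrt k\le2^{r+1}$. So $\beta_n\asymp2^r$ and
$\vb_n\gtrsim\beta_n\log(2+\sqrt n/\beta_n)$.

\emph{General bodies.} Let $K$ be the unit ball of the $\ell_1$ sum that has, at
each level $j=0,\dots,r$, exactly $2^{r-j}$ Euclidean summands of dimension
$4^j$. Thus $d\asymp4^r$. Every signed sum of the coordinate vectors has norm
$(r+1)2^r$. Given $v_1,\dots,v_k\in K$, require $\sum_ia_iv_i$ to vanish on the
levels with $2^{r+j}\le k/4$, which again imposes at most $k/2$ conditions. At
most $8\cdot4^r/k$ summands remain, and $|v_i|\le1$. By Cauchy--Schwarz, the
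right side of \eqref{eq:kernel} is at most $\sqrt{8\cdot4^r/k}\cdot\sqrt k$. So
$\beta_d(K)\lesssim2^r$, while $\vb_d(K)\ge(r+1)2^r$.
\end{proof}

\section{Open problems}

Polars of spectral zonotopes are sections of the trace norm ball, so they have
bounded cotype~2 constant. Our proof uses more than this, since
Lemma~\ref{lem:merge} multiplies matrices.

\begin{question}
Let $K$ be a symmetric convex body. Does $\vb_n(K)\le C(n\delta_n(K)+\sqrt n)$
hold with $C$ depending only on the cotype~2 constant of $\|\cdot\|_{K^\circ}$?
\end{question}

The algorithm of Theorem~\ref{thm:main} meets the optimal bound for $Z$ but does
not compute it.

\begin{question}
Given $n$ and the generators of a zonotope $Z$, how well can $\delta_n(Z)$ be
approximated in polynomial time?
\end{question}

\appendix
\section{Proof of the random matrix estimate}\label{app}

We use the standard splitting of a unit vector into a sparse part and a flat
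part; compare~\cite{ALPT}.

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Let $\mathcal N$ be a $\frac12$-net of the unit sphere with
$|\mathcal N|\le5^n$. Then
$\|\Xi\|_\op\le4\max_{v,w\in\mathcal N}\ip v{\Xi w}$. Fix $\alpha\in(0,1)$. Split
each $w\in\mathcal N$ as $w'+w''$, where $w'$ keeps the coordinates of absolute
value greater than $(\alpha n)^{-1/2}$. There are at most $\alpha n$ of them.

For a unit vector $y$, the quantity $|\Xi y|$ is a $1$-Lipschitz function of
$(g_1,\dots,g_n)$. Its mean is at most $\sqrt{pn}$, since the columns of $\Xi$
are independent and centered. Take a $\frac12$-net of the sphere in each
coordinate subspace of dimension $\lfloor\alpha n\rfloor$, using at most
$(5e/\alpha)^{\alpha n}$ points in total. Gaussian concentration gives
\[
  \E\max_{w\in\mathcal N}|\Xi w'|
  \le2\sqrt{pn}+2\sqrt{2\alpha n\ln(5e/\alpha)} .
\]

For a unit vector $v$, the variable $\zeta=\ip v{h(g_1)}$ is centered and has
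variance at most $p$. By Gaussian concentration it is subgaussian with parameter
one. So for $|\lambda|\le1/\alpha$, Cauchy--Schwarz gives
\[
  \E e^{\lambda\zeta}\le1+\lambda^2\,\E\big[\zeta^2e^{|\zeta|/\alpha}\big]
  \le\exp\big(C_\alpha\sqrt p\,\lambda^2\big),
\]
where $C_\alpha$ depends only on $\alpha$. Put $\lambda_0=\sqrt{n/\alpha}$, so
that $|\lambda_0w_j''|\le1/\alpha$ for all $j$. Independence yields
$\E e^{\lambda_0\ip v{\Xi w''}}\le\exp(C_\alpha\sqrt p\,\lambda_0^2)$. Hence
\[
  \E\max_{v,w\in\mathcal N}\ip v{\Xi w''}
  \le\frac{n\ln25}{\lambda_0}+C_\alpha\sqrt p\,\lambda_0
  =\sqrt n\,\Big(\sqrt\alpha\ln25+C_\alpha\sqrt{p/\alpha}\Big).
\]
Choose $\alpha$ small in terms of $\eps$, and then $p$ small in terms of $\alpha$
and $\eps$.
\end{proof}

\end{document}
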